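\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cont}{\mathbf{C}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ult}{\rightsquigarrow}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\id}{\mathrm{id}}

\title{Reconstructing a topos from its points by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
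We give a short proof that a topos is equivalent to the category of continuous
set-valued maps on any separating set of its points. This theorem is due to
van~Gool, Marqu\`es and Tarantino and, independently, to Saadia and to Hamad.
We show directly that the counit of the evaluation adjunction is bijective on
fibres. The main step is a compactness argument, in the style of Beth's
definability theorem, on a set of partial maps between points. The proof needs
neither groupoid representations nor a theory of \'etale maps, and assumes only
textbook facts about dense subcategories and adjoint functors.
\end{abstract}

\tableofcontents

\section{Introduction}

The open subsets of a topological space can be read off from the convergence of
ultrafilters~\cite{Barr}. Makkai~\cite{Makkai} found a first-order counterpart
of this fact: a small pretopos can be recovered from its models, provided that
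one remembers their ultraproducts. Lurie~\cite{Lurie} proved the corresponding
statement for coherent toposes.

For a general topos $\Ec$, an ultraproduct $\prod_{i\to\mu}y_i$ of points is a
functor $\Ec\to\Set$ which may fail to be a point. One can nevertheless consider
natural transformations into it from a point $x$. These \emph{ultra-arrows} take
over the role of convergence, and make any set $X$ of points into an
\emph{ultraconvergence space} in the sense of van~Gool, Marqu\`es and
Tarantino~\cite{GMT}. A \emph{continuous map} $X\to\Set$ is a family of sets on
which the ultra-arrows act. Each object $\phi$ of $\Ec$ gives such a map,
$\sem\phi\colon x\mapsto x(\phi)$, and so we have an evaluation functor from
$\Ec$ to the category $\Cont(X,\Set)$ of continuous maps. The main theorem
of~\cite{GMT} is the following.

\begin{restatable}{theorem}{mainresult}\label{thm:main}
For every topos $\Ec$ and every separating set $X$ of points of $\Ec$, the
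evaluation functor $\sem{-}\colon\Ec\to\Cont(X,\Set)$ is an equivalence of
categories.
\end{restatable}

Our purpose is to give a simpler proof. Evaluation has a right adjoint for
formal reasons, so it is enough to show that the counit is bijective on each
fibre. The substantial part is surjectivity: each element $s\in F(x)$ of a
continuous map $F$ must lie in the image of some morphism $\sem\psi\to F$.

We treat this as a question of definability. The action of an ultra-arrow on $s$
is determined by its action on the elements of the sets $x(\phi)$, so these
elements define $s$ implicitly. Compactness turns this into an explicit
definition from finitely many of them. The device that makes compactness
available is to index families by \emph{partial maps} from $x$ to other points.
An ultrafilter on such an index set specifies the ultra-arrow itself, as well as
its target. The resulting definition is a partial map $\sem\phi\pto F$ which is
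continuous at one element. Continuity at an element is an open condition, so
this partial map yields the required morphism.

\paragraph{Related work.}
We know of three earlier proofs of the reconstruction theorem. Those of
Saadia~\cite{Saadia} and Hamad~\cite{Hamad} go through topological groupoids,
using the representation theorem of Butz and Moerdijk~\cite{BM}. The closest to
ours is the direct proof in~\cite{GMT}, which follows Makkai in showing that
evaluation is covering and full on subobjects. It uses the equivalence between
continuous maps and \'etale spaces, the exactness of these categories, slice
toposes, and the replacement of cofiltered categories by posets. It also uses a
lemma on supports and a criterion for local injectivity, the latter resting on
the Ore condition for ultrafilters. Here, Proposition~\ref{prop:definability}
produces a support and a local section at once, and the other tools are not
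needed.

Several ideas are borrowed. Proposition~\ref{prop:neighbourhoods} is a variant
of fullness on subobjects~\cite[\S5.1]{GMT}, and its proof streamlines the one
given there. Sums of ultra-arrows, as in~\eqref{eq:sum} below, are used
in~\cite[\S\S4.1, 5.2]{GMT}, and supports go back to~\cite[Lem.~4.4]{Makkai}.
The proofs of Lemmas~\ref{lem:open} and~\ref{lem:correct} adapt the classical
iterated-limit argument~\cite[Ch.~2]{Kelley}, \cite{Barr}. Comparing two copies
of an implicit definition is the idea behind Beth's theorem~\cite{Beth}; Saadia
and Yuksel~\cite[\S1]{SY} use a similar comparison to descend ultra-arrows along
maps of ultrafilters. Finally, Lemma~\ref{lem:correct} describes a class of
ultrafamilies by a single filter, and the passage from ultrafilters to filters
is studied in general by Saadia and Tarantino~\cite{ST}. We assume no result
from any of these works.

\paragraph{Outline.}
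Section~\ref{sec:prelim} states the two categorical facts that we use.
Section~\ref{sec:continuous} recalls the definitions and makes two elementary
observations about continuous maps. Section~\ref{sec:main} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} derives the version for
proper classes of points.

\section{Category-theoretic preliminaries}\label{sec:prelim}

We assume the axiom of choice and fix a universe, whose elements are the
\emph{sets}. All toposes are Grothendieck toposes. A \emph{point} of a topos
$\Ec$ is a functor $x\colon\Ec\to\Set$ preserving finite limits and small
colimits. For $f\colon\psi\to\phi$ and $b\in x(\psi)$, we abbreviate $x(f)(b)$
to $fb$. A set of points is \emph{separating} if its members jointly reflect
isomorphisms.

Any small generating full subcategory $\Sc$ of $\Ec$ is \emph{dense}: each
object $\phi$ is the colimit of the canonical diagram of arrows $\psi\to\phi$
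with $\psi\in\Sc$ (see~\cite[Appendix]{MM}). In particular, there is a small
dense full subcategory containing any prescribed object.

\begin{lemma}\label{lem:dense}
Let $\Sc\subseteq\Ec$ be a small dense full subcategory, $x$ a point, and
$H\colon\Ec\to\Set$ any functor. Restriction is a bijection from natural
transformations $x\Rightarrow H$ to natural transformations
$x|_\Sc\Rightarrow H|_\Sc$.
\end{lemma}
\begin{proof}
Since $x$ preserves the canonical colimits, it is the left Kan extension of
$x|_\Sc$ along the inclusion~\cite[\S X.3]{CWM}.
\end{proof}

The second fact is an instance of the special adjoint functor theorem.

\begin{lemma}[{\cite[\S V.8]{CWM}}]\label{lem:saft}
A functor from a topos to a locally small category has a right adjoint as soon
as it preserves small colimits.
\end{lemma}

\section{Ultra-arrows and continuous maps}\label{sec:continuous}

\subsection{Ultrafilters and ultraproducts}

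Let $\mu$ be an ultrafilter on a set $I$. A property of $i\in I$ holds
\emph{($\mu$-)eventually} if it holds on a member of $\mu$; otherwise, it fails
eventually. A \emph{$\mu$-family} $(a_i)_{i\to\mu}$ is a family which is
eventually defined, considered up to eventual equality. Given sets $A_i$, the
$\mu$-families with $a_i\in A_i$ form the \emph{ultraproduct}
$\prod_{i\to\mu}A_i$. We need three ways of making ultrafilters.
\begin{itemize}
\item The \emph{image} $k(\nu)$ of a family $(k(j))_{j\to\nu}$ in $I$ consists
of the subsets of $I$ which eventually contain $k(j)$. If $k(\nu)=\mu$, then a
property holds of $i$ $\mu$-eventually if and only if it holds of $k(j)$
$\nu$-eventually.
\item Given ultrafilters $\nu_i$ on sets $J_i$, their \emph{sum} along $\mu$ is
an ultrafilter on $\coprod_i J_i$. A property of $(i,j)$ holds eventually for
the sum if, $\mu$-eventually in $i$, it holds $\nu_i$-eventually in $j$.
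Families for the sum are written $(a_{ij})_{i\to\mu;\,j\to\nu_i}$ and are
identified with $\mu$-families of $\nu_i$-families.
\item Every directed poset $P$ carries a \emph{final} ultrafilter, that is, one
containing $\{p\mid p\geq p_0\}$ for each $p_0\in P$. Indeed, these sets have
the finite intersection property.
\end{itemize}

\subsection{The category of continuous maps}

Let $X$ be a set of points of a topos $\Ec$. The following definitions are those
of~\cite[\S\S3, 5]{GMT}, written out on elements.

\begin{definition}
For $x\in X$ and a $\mu$-family $(y_i)_{i\to\mu}$ in $X$, an \emph{ultra-arrow}
$r\colon x\ult(y_i)_{i\to\mu}$ is a natural transformation from $x$ to the
functor $\phi\mapsto\prod_{i\to\mu}y_i(\phi)$. Its value at $e\in x(\phi)$ is
written $re=(r_ie)_{i\to\mu}$. The \emph{identity} $\id_x$ (indexed by a
singleton), the \emph{reindexing} $r[k]\colon x\ult(y_{k(j)})_{j\to\nu}$ for
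$k(\nu)=\mu$, and the \emph{composite} of $r$ with ultra-arrows
$q^i\colon y_i\ult(w_{ij})_{j\to\nu_i}$ are defined by
\begin{align}
\id_x\,e&=e,\label{eq:id}\\
r[k]\,e&=(r_{k(j)}e)_{j\to\nu},\label{eq:reindex}\\
\bigl((q^i)_{i\to\mu}\cdot r\bigr)\,e
  &=\bigl(q^i_j(r_ie)\bigr)_{i\to\mu;\,j\to\nu_i}.\label{eq:compose}
\end{align}
\end{definition}

\begin{definition}
A \emph{continuous map} $F\colon X\to\Set$ consists of a set $F(x)$ for each
$x\in X$ and a function
\[
F(x)\to\textstyle\prod_{i\to\mu}F(y_i),\qquad e\mapsto re=(r_ie)_{i\to\mu},
\]
for each $r\colon x\ult(y_i)_{i\to\mu}$, such that
\eqref{eq:id}--\eqref{eq:compose} hold for all $e\in F(x)$. By an element or a
subset of $F$, we mean one of the disjoint union of the \emph{fibres} $F(x)$.
\end{definition}

Ultra-arrows out of a common point can be summed. Given
$r^\ell\colon x\ult(y_{\ell j})_{j\to\nu_\ell}$ for $\ell\in L$ and an
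ultrafilter $\lambda$ on $L$, their \emph{sum} is
$m=(r^\ell)_{\ell\to\lambda}\cdot\id_x[!]$, where $!$ is the map from $L$ to the
singleton. By \eqref{eq:id}--\eqref{eq:compose}, for every continuous map $F$
and every $e\in F(x)$,
\begin{equation}\label{eq:sum}
me=(r^\ell_je)_{\ell\to\lambda;\,j\to\nu_\ell}.
\end{equation}

In what follows, an equation involving partial functions always includes the
assertion that both sides are defined.

\begin{definition}
A \emph{partial map} $t\colon F\pto F'$ between continuous maps is a family of
partial functions $F(x)\pto F'(x)$. It is \emph{continuous at} $e\in F(x)$ if
$t(e)$ is defined and, for every ultra-arrow $r$ out of $x$, we eventually have
$t(r_ie)=r_it(e)$. A \emph{morphism} $F\to F'$ is a partial map which is
continuous at every element, and hence total. The resulting category is
$\Cont(X,\Set)$.
\end{definition}

The inverse of a fibrewise bijective morphism is clearly a morphism. Each object
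$\phi$ of $\Ec$ gives a continuous map $\sem\phi$ with fibres $x(\phi)$. By
naturality of ultra-arrows, each arrow $f$ gives a morphism
$\sem f\colon e\mapsto fe$. This defines the evaluation functor.

\begin{lemma}\label{lem:adjoint}
The functor $\sem-\colon\Ec\to\Cont(X,\Set)$ has a right adjoint $R$.
\end{lemma}
\begin{proof}
As $X$ is a set, $\Cont(X,\Set)$ is locally small, so by Lemma~\ref{lem:saft} it
suffices to check that colimits are preserved. Let
$(\iota_\ell\colon\phi_\ell\to\phi)$ be a colimit cocone and
$(\alpha_\ell\colon\sem{\phi_\ell}\to F)$ a cocone. Since points preserve
colimits, there is a unique fibrewise function $\alpha\colon\sem\phi\to F$ with
$\alpha\sem{\iota_\ell}=\alpha_\ell$ for all $\ell$, and each element of
$\sem\phi$ has the form $\iota_\ell e$. The function $\alpha$ is continuous at
such an element because, eventually,
$\alpha(r_i\iota_\ell e)=\alpha(\iota_\ell r_ie)=\alpha_\ell(r_ie)
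=r_i\alpha_\ell(e)$.
\end{proof}

\begin{definition}
A subset $U$ of a continuous map $F$ is \emph{open} if, for every
$e\in U\cap F(x)$ and every ultra-arrow $r$ out of $x$, eventually $r_ie\in U$.
\end{definition}

For instance, the set on which two parallel morphisms agree is open.

\begin{lemma}\label{lem:open}
The set $U$ of elements at which a partial map $t\colon F\pto F'$ is continuous
is open.
\end{lemma}
\begin{proof}
Let $e\in U\cap F(x)$ and $r\colon x\ult(y_i)_{i\to\mu}$, and put $e_i=r_ie$.
Then eventually $t(e_i)=r_it(e)$. Suppose that eventually $e_i\notin U$. For
eventually all $i$ we can then choose an ultra-arrow $q^i$ out of $y_i$ for
which the equation $t(q^i_je_i)=q^i_jt(e_i)$ fails eventually in $j$.
By~\eqref{eq:compose}, the composite $(q^i)_{i\to\mu}\cdot r$ sends $e$ to the
family $(q^i_je_i)$ and sends $t(e)$ to the family $(q^i_jt(e_i))$. This
contradicts the continuity of $t$ at $e$.
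\end{proof}

\section{Continuous maps come from the topos}\label{sec:main}

We now turn to the theorem.

\mainresult*

\paragraph{Proof outline.}
The theorem follows from two local statements, which hold for any set $X$ of
points and any $x\in X$.

\begin{proposition}[Neighbourhoods]\label{prop:neighbourhoods}
Let $U\subseteq\sem\phi$ be open and let $a\in U\cap x(\phi)$. There are an
arrow $f\colon\psi\to\phi$ and an element $c\in x(\psi)$ such that $fc=a$ and
$\sem f$ takes its values in $U$.
\end{proposition}

\begin{proposition}[Definability]\label{prop:definability}
Let $F$ be a continuous map and let $s\in F(x)$. There are an object $\phi$, an
element $a\in x(\phi)$ and a partial map $t\colon\sem\phi\pto F$ such that
$t(a)=s$ and $t$ is continuous at $a$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given these propositions]
We first show that the counit $\varepsilon_F\colon\sem{RF}\to F$ is bijective on
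each fibre.

\emph{Surjectivity.} Given $s\in F(x)$, take $\phi,a,t$ from
Proposition~\ref{prop:definability}. The set $U$ on which $t$ is continuous
contains $a$, and is open by Lemma~\ref{lem:open}. Take $f\colon\psi\to\phi$ and
$c$ from Proposition~\ref{prop:neighbourhoods}. Then $t\circ\sem f$ is a
morphism $\sem\psi\to F$ sending $c$ to $s$. By adjunction it factors through
$\varepsilon_F$, so $s$ is in the image of $\varepsilon_F$.

\emph{Injectivity.} Let $a_1,a_2\in x(RF)$ have the same image. Put
$\phi=RF\times RF$, with projections $\pi_1,\pi_2$. The set $U\subseteq\sem\phi$
on which $\varepsilon_F\sem{\pi_1}$ and $\varepsilon_F\sem{\pi_2}$ agree is open
and contains $a=(a_1,a_2)$. Take $f$ and $c$ from
Proposition~\ref{prop:neighbourhoods}. Then
$\varepsilon_F\sem{\pi_1f}=\varepsilon_F\sem{\pi_2f}$, so $\pi_1f=\pi_2f$ by
adjunction. Evaluating at $c$ gives $a_1=a_2$.

Thus the counit is invertible. Writing $\eta$ for the unit, the triangle
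identity $\varepsilon_{\sem\phi}\circ\sem{\eta_\phi}=\id$ shows that every point
of $X$ sends $\eta_\phi$ to a bijection. As $X$ is separating, $\eta_\phi$ is
invertible too.
\end{proof}

It remains to prove the two propositions.

\begin{quote}
\textbf{Assumption.} Until the end of this section, $x$ is a fixed point in $X$
and $\Sc$ is a small dense full subcategory of $\Ec$.
\end{quote}

\subsection{Representing ultra-arrows}

Let $D$ be the disjoint union of the sets $x(\psi)$ for $\psi\in\Sc$, and for
$b\in D$ let $\psi_b$ be the object with $b\in x(\psi_b)$. An \emph{assignment}
in a point $y\in X$ is a partial function $h$ on $D$ such that
$h(b)\in y(\psi_b)$ whenever $h(b)$ is defined. A \emph{constraint} is a pair
$(f,b)$, where $b\in D$ and $f$ is an arrow of $\Sc$ with domain $\psi_b$. The
assignment $h$ \emph{satisfies} this constraint if $h(fb)=fh(b)$.

Let $(y_i,h_i)_{i\to\mu}$ be a family with $h_i$ an assignment in $y_i$. We say
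that it \emph{represents} $r\colon x\ult(y_i)_{i\to\mu}$ if
$rb=(h_i(b))_{i\to\mu}$ for every $b\in D$.

\begin{lemma}\label{lem:represent}
Every ultra-arrow out of $x$ is represented by some family. A family
$(y_i,h_i)_{i\to\mu}$ represents an ultra-arrow if and only if each constraint
is eventually satisfied by $h_i$, and this ultra-arrow is then unique.
\end{lemma}
\begin{proof}
Given $r$, choose a representative $(r_ib)$ of $rb$ for each $b\in D$, and put
$h_i(b)=r_ib$ where this is defined. For the second statement, the constraints
$(\id,b)$ say that $b\mapsto(h_i(b))_{i\to\mu}$ is defined on all of $D$, and
the others say that it is natural on $\Sc$. Now apply Lemma~\ref{lem:dense}.
\end{proof}

\subsection{Neighbourhoods}

\begin{proof}[Proof of Proposition~\ref{prop:neighbourhoods}]
We may choose $\Sc$ to contain $\phi$. Let $P$ be the set of finite sets of
constraints containing $(\id_\phi,a)$, directed by inclusion. Each $p\in P$
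describes a finite diagram in $\Ec$. Its vertices are the elements of $D$ that
occur as $b$ or $fb$ for some $(f,b)\in p$, the vertex $b$ carries the object
$\psi_b$, and each $(f,b)\in p$ gives an edge $f\colon\psi_b\to\psi_{fb}$. Let
$\chi_p$ be the limit, with projections $\pi^p_b\colon\chi_p\to\psi_b$. As $x$
preserves this limit, some $c_p\in x(\chi_p)$ satisfies $\pi^p_bc_p=b$ for all
vertices $b$. It therefore suffices to find $p$ such that $\sem{\pi^p_a}$ takes
its values in $U$.

Suppose there is none, and for each $p$ choose $y_p\in X$ and
$d_p\in y_p(\chi_p)$ with $\pi^p_ad_p\notin U$. Define $h_p(b)=\pi^p_bd_p$ on
the vertices of the diagram. This assignment in $y_p$ satisfies all the
constraints in $p$. So if $\mu$ is a final ultrafilter on $P$, then
$(y_p,h_p)_{p\to\mu}$ represents an ultra-arrow $r$ by
Lemma~\ref{lem:represent}. Eventually $r_pa=h_p(a)\notin U$, which is impossible
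since $U$ is open and contains $a$.
\end{proof}

\subsection{Definability}

Fix a continuous map $F$ and $s\in F(x)$. Let $Z$ be the set of triples
$(y,h,u)$, where $y\in X$, $h$ is an assignment in $y$, and $u\in F(y)$. Call a
family $(y_i,h_i,u_i)_{i\to\mu}$ in $Z$ \emph{correct} if $(y_i,h_i)_{i\to\mu}$
represents an ultra-arrow $r$ and $rs=(u_i)_{i\to\mu}$. Call a subset of $Z$
\emph{absorbing} if every correct family lies eventually in it. Finite
intersections of absorbing sets are absorbing.

\begin{lemma}\label{lem:correct}
A family in $Z$ which lies eventually in each absorbing set is correct.
\end{lemma}
\begin{proof}
We first note that correctness depends only on the image ultrafilter on $Z$.
Consider a family $(z_i)_{i\to\mu}$, with $z_i=(y_i,h_i,u_i)$, and its
reindexing $(z_{k(j)})_{j\to\nu}$, where $k(\nu)=\mu$. They eventually satisfy
the same constraints, so by Lemma~\ref{lem:represent} one represents an
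ultra-arrow if and only if the other does. If the first represents $r$, then the
second represents $r[k]$. By~\eqref{eq:reindex}, we have
$r[k]s=(u_{k(j)})_{j\to\nu}$ if and only if $rs=(u_i)_{i\to\mu}$. So both
families are correct or neither is. Finally, every family with image $\xi$ is a
reindexing of $(z)_{z\to\xi}$.

Hence it suffices to construct, for each ultrafilter $\xi$ on $Z$ containing all
absorbing sets, one correct family with image $\xi$. For $A\in\xi$, the set
$Z\setminus A$ is not absorbing. So some correct family $(z^A_j)_{j\to\nu_A}$,
representing an ultra-arrow $r^A$, lies eventually in $A$. Let $\lambda$ be a
final ultrafilter on the directed poset $(\xi,\supseteq)$, and consider
\[
(z^A_j)_{A\to\lambda;\,j\to\nu_A}.
\]
By~\eqref{eq:sum} applied to each $b\in D$, this family represents the sum of
the $r^A$ along $\lambda$. By~\eqref{eq:sum} applied to $s$, it is correct. It
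lies eventually in each $A_0\in\xi$, because $\lambda$-eventually
$A\subseteq A_0$. Its image is therefore $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:definability}]
We claim that there are an absorbing set $G$ and a finite set $B\subseteq D$
such that
\begin{equation}\label{eq:functional}
\text{if $(y,h,u),(y,h',u')\in G$ and $h(b)=h'(b)$ for all $b\in B$, then
$u=u'$.}
\end{equation}
Suppose not. The pairs $p=(G,B)$ form a directed poset, in which $G$ decreases
and $B$ increases; let $\mu$ be a final ultrafilter on it. For each $p$, choose
a counterexample $(y_p,h_p,u_p)$, $(y_p,h'_p,u'_p)$ to~\eqref{eq:functional}.
The two resulting $\mu$-families lie eventually in each absorbing set, so both
are correct by Lemma~\ref{lem:correct}. For each $b\in D$, eventually
$h_p(b)=h'_p(b)$, so they represent the same ultra-arrow $r$. Then
$(u_p)_{p\to\mu}=rs=(u'_p)_{p\to\mu}$, although $u_p\neq u'_p$ for all $p$. This
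proves the claim.

Take such $G$ and $B$. Put $\phi=\prod_{b\in B}\psi_b$, so that
$y(\phi)=\prod_{b\in B}y(\psi_b)$ for every point $y$, and let
$a=(b)_{b\in B}\in x(\phi)$. By~\eqref{eq:functional}, we obtain a partial map
$t\colon\sem\phi\pto F$ by setting
\[
t\bigl((h(b))_{b\in B}\bigr)=u
\qquad\text{whenever $(y,h,u)\in G$ and $h$ is defined on $B$.}
\]
Let $r\colon x\ult(y_i)_{i\to\mu}$ be any ultra-arrow, represented by
$(y_i,h_i)_{i\to\mu}$. The family $(y_i,h_i,r_is)_{i\to\mu}$ is correct, so it
lies eventually in $G$. Since $B$ is finite and $r$ commutes with the
projections of $\phi$, eventually $r_ia=(h_i(b))_{b\in B}$. Therefore
$t(r_ia)=r_is$ eventually. The case $r=\id_x$ gives $t(a)=s$, and the general
case then says that $t$ is continuous at $a$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

Separation was used only in the last line of the deduction of the theorem, to
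invert the unit. For an arbitrary set $X$ of points, the proof shows that the
right adjoint $R\colon\Cont(X,\Set)\to\Ec$ is fully faithful.

Smallness of $X$ was used to obtain $R$ and to ensure that $Z$ is a set. The
definitions of Section~\ref{sec:continuous} also make sense for a proper class
of points, and this case follows formally, as in~\cite[\S6]{GMT}
and~\cite[Thm.~8.3]{Saadia}.

\begin{corollary}
Let $X$ be a class of points of $\Ec$ containing a separating set $X_0$, for
example the class of all points of a topos with enough points. Then
$\sem-\colon\Ec\to\Cont(X,\Set)$ is an equivalence.
\end{corollary}
\begin{proof}
Let $Y$ be a set with $X_0\subseteq Y\subseteq X$. Theorem~\ref{thm:main}
applies to both $X_0$ and $Y$, so restriction
$\Cont(Y,\Set)\to\Cont(X_0,\Set)$ is an equivalence. Hence, for continuous maps
$F,F'$ on $X$, a morphism between their restrictions to $X_0$ extends uniquely
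over each such $Y$. These extensions are compatible, and they glue to a morphism
$F\to F'$ because each ultra-arrow involves only a set of points. So restriction
$\Cont(X,\Set)\to\Cont(X_0,\Set)$ is fully faithful. Its composite with $\sem-$
is an equivalence, and therefore so is $\sem-$.
\end{proof}

\end{document}
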